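\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\newcommand{\sn}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Global strong solutions with vacuum to the compressible nematic liquid crystal flows in 3D bounded domains for data small in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
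\maketitle

\begin{abstract}
We study compressible nematic liquid crystal flows in a smooth bounded domain of $\mathbb R^3$ of arbitrary topology, under slip and Neumann boundary conditions. We prove that a unique global strong solution exists if the initial energy is small, $u_0$ is small in a space of type $B^{1/2}_{2,\infty}$, and $\nabla d_0$ is small in weak $L^3$. The density may vanish and have large oscillations, and no subcritical norm of $(u_0,\nabla d_0)$ enters the threshold. Smallness of $u_0$ in weak $L^3$ also suffices if $\lambda<7\mu$ or if there is no vacuum. In particular, the energy threshold in the theorem of Liu and Zhong (arXiv:2204.06227) can be taken of order $(1+\|\nabla u_0\|_{L^2}^2+\|\Delta d_0\|_{L^2}^2)^{-1}$, and we show that this order is optimal for their conclusion.
\end{abstract}

\section{Introduction}

A nematic liquid crystal flows like a liquid, while its elongated molecules share a local preferred direction. Ericksen \cite{E} and Leslie \cite{Le} described such a material by coupling the fluid equations to an equation for this direction, and Lin \cite{Lin} proposed a simplified model. We consider its compressible version in a smooth bounded domain $\Omega\subset\mathbb R^3$:
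\begin{align}
\rho_t+\divv(\rho u)&=0,\label{a1}\\
\rho u_t+\rho u\cdot\nabla u+\nabla P&=\cL u-\Delta d\cdot\nabla d,\label{a2}\\
d_t+u\cdot\nabla d&=\Delta d+|\nabla d|^2d.\label{a3}
\end{align}
The unknowns are the density $\rho\ge0$, the velocity $u\in\mathbb R^3$ and the director $d\in\mathbb S^2$. The pressure is $P=a\rho^\gamma$ with $a>0$, $\gamma>1$, and $\cL=\mu\Delta+(\lambda+\mu)\nabla\divv$ with $\mu>0$, $2\mu+3\lambda\ge0$. With $n$ the outer unit normal, we prescribe
\begin{gather}
(\rho,\rho u,d)|_{t=0}=(\rho_0,\rho_0u_0,d_0),\\
u\cdot n=0,\quad \curl u\times n=0,\quad \partial_nd=0\quad\text{on }\partial\Omega.\label{bc}
\end{gather}

Local strong solutions with vacuum were constructed by Huang--Wang--Wen \cite{HWW}. Near a constant state of positive density, Hu and Wu \cite{HW} obtained global solutions in the critical Besov spaces of Danchin \cite{Da}. For large oscillations, the theory follows that of the compressible Navier--Stokes equations. There Huang--Li--Xin \cite{HLX}, building on Hoff \cite{H95,H02}, proved global existence in $\mathbb R^3$ when the energy is small in terms of $\|u_0\|_{\dot H^s}$ for some $s>\frac12$, and Cai and Li \cite{CL} treated bounded domains. Li--Xu--Zhang \cite{LXZ} obtained small-energy solutions of \eqref{a1}--\eqref{a3} in $\mathbb R^3$. The work closest to ours is that of Liu and Zhong \cite{LZ}. They showed that if $\Omega$ is simply connected, $\rho_0\le\hat\rho$, and the initial energy lies below a threshold depending in an unspecified way on
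\[
M\triangleq\|\nabla u_0\|_{L^2}^2+\|\Delta d_0\|_{L^2}^2,
\]
then \eqref{a1}--\eqref{bc} has a global strong solution with $\rho\le2\hat\rho$. Xiao \cite{X} recently gave a criterion for the exponential decay of global solutions of this problem.

Several papers make such thresholds explicit. In $\mathbb R^3$ it is enough that certain scaling-invariant products of the energy with higher norms be small; see \cite{Wen,XZ1} for the Navier--Stokes equations and \cite{LT,XZ2} for non-isothermal liquid crystals. For the Navier--Stokes equations in simply connected bounded domains, Xu and Zhong \cite{XZ3} assume that $\nabla u_0$ and the pressure deviation are small in $L^2$. All these criteria involve a subcritical norm. For incompressible fluids, by contrast, smallness in $H^{1/2}$ or in $L^3$ suffices, by the theorems of Fujita--Kato \cite{FK} and Kato \cite{K}. The first has been extended to variable density \cite{Zh,HSWZ,AGZ} and, in $\dot B^{1/2}_{2,1}$ without vacuum, to pressureless compressible flows \cite{WWX}. Our aim is to prove theorems of Fujita--Kato and Kato type for \eqref{a1}--\eqref{bc}.

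We first fix some notation. Write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\int f$ for $\int_\Omega f\,dx$, and $f_O$ for the mean of $f$ over a set $O$. Let $\bar\rho\triangleq(\rho_0)_\Omega$, $\bar P\triangleq P(\bar\rho)$, and
\[
E_0\triangleq\int\Big(\frac12\rho_0|u_0|^2+\frac12|\nabla d_0|^2+G(\rho_0)\Big),\qquad
G(\rho)\triangleq\rho\int_{\bar\rho}^\rho\frac{P(\xi)-\bar P}{\xi^2}\,d\xi .
\]
On $V\triangleq\{v\in H^1: v\cdot n=0\text{ on }\partial\Omega\}$ one has $\|v\|_{H^1}\le C\|\nabla v\|_2$. We measure $u_0$ by one of the critical quantities
\[
[u_0]_{1/2}\triangleq\sup_{0<r\le1}\inf_{v\in V}\big(r^{-\frac12}\|\sqrt{\rho_0}(u_0-v)\|_2+r^{\frac12}\|\nabla v\|_2\big),\qquad
[u_0]_3\triangleq\sup_{s>0}s\Big(\int_{\{|u_0|>s\}}\rho_0\,dx\Big)^{\frac13}.
\]
For bounded $\rho_0$, the first is dominated by the norm of the Besov space $(L^2,V)_{1/2,\infty}$, hence by that of the Fujita--Kato space $D((1-\cL)^{1/4})$. The second is dominated by $\|u_0\|_{L^{3,\infty}}\le\|u_0\|_3$.

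\begin{theorem}\label{t1}
Let $\Omega\subset\mathbb R^3$ be any smooth bounded domain, $q\in(3,6)$, and
\begin{equation}\label{data}
0\le\rho_0\le\hat\rho,\quad\bar\rho>0,\quad\rho_0\in W^{1,q},\quad u_0\in V,\quad d_0\in H^2,\quad|d_0|=1,\quad\partial_nd_0|_{\partial\Omega}=0 .
\end{equation}
Consider any one of the following cases:
\begin{itemize}
\item[\rm(A)] $[u_0]=[u_0]_{1/2}$, with no further assumption;
\item[\rm(B)] $[u_0]=[u_0]_3$ and $\lambda<7\mu$;
\item[\rm(C)] $[u_0]=[u_0]_3$ and $\rho_0\ge\underline\rho>0$.
\end{itemize}
There are $\varepsilon,C>0$, depending only on $\mu,\lambda,a,\gamma,\bar\rho,\hat\rho,\Omega$ and, in case {\rm(C)}, on $\underline\rho$, such that if
\begin{equation}\label{small}
E_0^{1/14}+[u_0]+\|\nabla d_0\|_{L^{3,\infty}}\le\delta
\end{equation}
for some $\delta\in(0,\varepsilon]$, then \eqref{a1}--\eqref{bc} has a unique global strong solution with $|d|=1$ and, for $0<\tau<T<\infty$,
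\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];W^{1,q}),\quad u\in L^1(0,T;W^{2,q}),\quad \sqrt\rho\,u_t\in L^2(0,T;L^2),\\
(u,\nabla d)\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^\infty(\tau,T;H^2),\\
(\sqrt t\,u_t,d_t)\in L^2(0,T;H^1),\quad (d_t,\nabla^2d)\in L^2(\tau,T;H^2).
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{rhob}
0\le\rho\le\tfrac74\hat\rho\,(1+E_0M)^{C\delta}\quad\text{in }\Omega\times(0,\infty).
\end{equation}
\end{theorem}

\begin{corollary}\label{c1}
There is $\varepsilon_1=\varepsilon_1(\mu,\lambda,a,\gamma,\bar\rho,\hat\rho,\Omega)>0$ such that, under \eqref{data} and
\[
E_0(1+M)\le\varepsilon_1,
\]
the problem \eqref{a1}--\eqref{bc} has a unique global strong solution, and $\rho\le2\hat\rho$.
\end{corollary}

The next result shows that the corollary and the bound \eqref{rhob} are sharp.

\begin{theorem}\label{t2}
Given $\Omega$ and $\bar\rho>0$, there are $c,C,\theta_0,m_0>0$ with the following property. Let $0<\theta\le\theta_0$, let $m\ge m_0$ be an integer, and let $r>0$ be small in terms of $\theta$ and $m$. Take $\rho_0\equiv\bar\rho$ and $d_0$ constant. Then there is $u_0\in C_c^\infty(\Omega)$ satisfying \eqref{small} in case {\rm(A)} with $\delta=C\theta$, such that
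\[
E_0\le C\theta^2r,\qquad c\theta^22^m/r\le M\le C\theta^22^m/r,\qquad\|u_0\|_{H^{1/2}}\le C\theta\sqrt m,
\]
and the global solution satisfies $\|\rho(\cdot,r^2)\|_\infty\ge\bar\rho\,e^{c\theta m}$.
\end{theorem}

\begin{remark}
Corollary \ref{c1} gives the global solution of \cite[Theorem 1.1]{LZ} with an explicit dependence on $M$ and without simple connectivity. In case {\rm(A)} the dependence on $\bar\rho$ comes only from Lemma \ref{lco}. It disappears for simply connected $\Omega$, where the div--curl inequality can be used instead. Theorem \ref{t1} goes further, since $E_0M$ may be arbitrarily large. For constant $d_0$ it is the endpoint $s=\frac12$ of the existence theorem of \cite{CL} under \eqref{bc}, and to our knowledge it is new even in that case.
\end{remark}

\begin{remark}
In Theorem \ref{t2}, fix $\theta,m$ with $\bar\rho e^{c\theta m}>2\hat\rho$ and let $r\to0$. It follows that the largest energy threshold which guarantees a global solution with $\rho\le2\hat\rho$ is exactly of order $1/M$ as $M\to\infty$. Letting $m\to\infty$ shows that the exponent in \eqref{rhob} cannot be $o(\delta)$. The choice $\theta=m^{-3/4}$ gives data tending to zero in $H^{1/2}$ for which $\sup\rho\to\infty$. Norm inflation in other critical spaces was found in \cite{CMZ}.
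\end{remark}

\begin{remark}
For $t\ge1$ our estimates give $\|\nabla d\|_4^4\le C\delta^2\|\Delta d\|_2^2$. Since $|\Delta d|^2=|\Delta d+|\nabla d|^2d|^2+|\nabla d|^4$, the energy inequality yields $\nabla d\in L^4(\Omega\times(0,\infty))$. This and \eqref{rhob} are the two conditions under which \cite[Theorem 2.1]{X} gives exponential decay in simply connected domains. In other domains the energy need not decay: a solid torus of revolution carries the steady flows $u=\alpha(-x_2,x_1,0)/(x_1^2+x_2^2)$, with $\alpha$ small, $d$ constant and $\rho$ given by Bernoulli's law.
\end{remark}

\begin{remark}
We do not know whether $[u_0]_3$ can be used when vacuum is present and $\lambda\ge7\mu$. Also, Theorem \ref{t2} concerns the density bound and does not assert blow-up.
\end{remark}

Let us describe the proof. By Theorem \ref{t2}, the usual bootstrap on $\sup\rho$ cannot close under \eqref{small}. We assume instead that the excess $(\rho-2\hat\rho)_+$ is no larger, in a high $L^r$ norm, than one bump of unit height and width $\sqrt t$. This is enough for scale-invariant bounds on the velocity. To obtain them we split $u$ into solutions of linear problems, in the spirit of \cite{Ca,H02,Zh}. For each piece $w$ we make one $L^p$ energy estimate for the pair formed by $w$ and a small multiple of $t\dot w$ (Lemma \ref{lmain}). It replaces the two weighted estimates of Hoff \cite{H95} and also works for $p>3$, under the condition $\lambda<7\mu$ familiar from \cite{SWZ}. As in \cite{CL}, the material derivative is corrected so as to be tangent to $\partial\Omega$.

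For the density we use a version of the commutator identity of Lions \cite{Li} and Desjardins \cite{De}. It shows that the effective viscous flux changes $\ln\rho$ by $O(\delta)$ on each dyadic time interval. These changes are not summable uniformly in the data. However, the particles appreciably affected before time $\tau$ have mass $O(\tau^{3/2})$. Hence $\ln\rho$ has exponential tails, and the bootstrap closes (Lemma \ref{lrho}).

Section \ref{s2} collects linear estimates and identities. The lower-order and higher-order estimates are proved in Subsections \ref{s31} and \ref{s32}. Theorem \ref{t1} and its corollary are proved in Section \ref{s4}, and Theorem \ref{t2} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

We write $\nu\triangleq2\mu+\lambda$, $(\nabla v)_{ij}\triangleq\partial_jv^i$, $\dot f=D_tf\triangleq f_t+u\cdot\nabla f$, $\mathbb AZ\triangleq\nu(\operatorname{tr}Z)I+\mu(Z-Z^T)$, and
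\[
\cA(v,\varphi)\triangleq\int\mathbb A\nabla v:\nabla\varphi=\int(\nu\divv v\divv\varphi+\mu\curl v\cdot\curl\varphi).
\]
The operators $\Delta$ and $\cL$ carry the Neumann and the slip conditions in \eqref{bc}. Both boundary problems are parameter-elliptic (the half-space problems are solved by reflection), self-adjoint and nonpositive. So they have maximal regularity in $L^r$, $1<r<\infty$, and the square roots of $1-\Delta$ and $1-\cL$ have the domains $W^{1,r}$ and $\{v\in W^{1,r}:v\cdot n=0\}$; see \cite{DHP,Se}.

We call a solution \emph{regular} on $[0,T]$ if $\min\rho>0$, $|d|=1$, $\rho\in C([0,T];W^{1,6})$, and
\[
(u,\nabla d)\in C([0,T];H^2)\cap L^2(0,T;W^{2,6}),\qquad(u_t,\nabla d_t)\in C([0,T];L^2)\cap L^2(0,T;H^1).
\]
We need local existence only for such solutions.

\begin{lemma}\label{lloc}
Let $\min\rho_0>0$, $|d_0|=1$, and let $(u_0,d_0)$ satisfy \eqref{bc}. If $\|\rho_0\|_{W^{1,6}}+\|1/\rho_0\|_\infty+\|(u_0,\nabla d_0)\|_{H^2}\le K$, then a regular solution exists on $[0,T_0]$, where $T_0>0$ depends on the data only through $K$.
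\end{lemma}
\begin{proof}
For simply connected $\Omega$ see \cite[Theorem 1.2]{HWW}. As the density is positive, the usual fixed point argument works in any domain. Let $\mathbb E_s=W^{1,s}(0,T_0;L^6)\cap L^s(0,T_0;W^{2,6})$, and take $(\tilde u,\tilde d)$ in a large ball of $\mathbb E_2\times\mathbb E_6$ with the given initial and boundary values. Solve \eqref{a1} with velocity $\tilde u$, and then
\[
\rho_0u_t-\cL u=(\rho_0-\rho)\tilde u_t-\rho\tilde u\cdot\nabla\tilde u-\nabla P-\Delta\tilde d\cdot\nabla\tilde d,\qquad
d_t-\Delta d=|\nabla\tilde d|^2\tilde d-\tilde u\cdot\nabla\tilde d .
\]
Here $(\rho,\tilde u)$ is bounded in $L^\infty W^{1,6}$, $\tilde d$ is bounded in $L^\infty W^{1,\infty}$, and $\rho-\rho_0\to0$ uniformly as $T_0\to0$. So the right-hand sides tend to zero in $L^2L^6$ and $L^6L^6$, respectively, and the ball is invariant for small $T_0$. The map is weakly continuous and therefore has a fixed point. The function $|d|^2-1$ solves a linear parabolic equation with zero data, so it vanishes. Finally, $u_t$ and $d_t$ solve linear parabolic problems with data in $L^2$ and $H^1$ and sources in $L^2V'$ and $L^2L^2$. With elliptic regularity this gives the stated class.
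\end{proof}

The first three estimates below are standard consequences of the facts recalled above. For the last one see \cite[Lemma 4.27]{NS}.

\begin{lemma}\label{llin}
Let $1<r<\infty$.

{\rm(i)} For $r\le s\le\infty$ and $t>0$,
$\|\nabla e^{t\Delta}f\|_s\le Ce^{-ct}t^{-\frac32(\frac1r-\frac1s)}\min\{t^{-\frac12}\|f\|_r,\|\nabla f\|_r\}$.

{\rm(ii)} If $g_t-\Delta g=f$, $\partial_ng=0$, and $g$ vanishes initially, then $\|(\nabla g_t,\nabla^3g)\|_{L^2L^4}\le C\|\nabla f\|_{L^2L^4}$.

{\rm(iii)} Let $0<\ell\le1$ and let $w\in V$ satisfy
\begin{equation}\label{res}
\int w\cdot\varphi+\ell^2\cA(w,\varphi)=\int f\cdot\varphi+\ell^2\int Q:\nabla\varphi\quad\text{for all }\varphi\in V.
\end{equation}
Then $\|w\|_r+\ell\|\nabla w\|_r\le C(\|f\|_r+\ell\|Q\|_r)$. If $Q=0$, then also $\ell^2\|\nabla^2w\|_r\le C\|f\|_r$. Here $C$ is independent of $\ell$.

{\rm(iv)} Let $\cG f$ be the function of mean zero with $\int\nabla\cG f\cdot\nabla\phi=\int f\cdot\nabla\phi$ for all $\phi\in C^\infty(\overline\Omega)$. Then $\|\nabla\cG f\|_r\le C\|f\|_r$.
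\end{lemma}

It is convenient to measure norms in units of a length $\ell\in(0,1]$. Set
\begin{gather*}
\sn f_r\triangleq\ell^{-3/r}\|f\|_r,\qquad\sn f_*\triangleq\inf_{f=f_1+f_2}\big(\sn{f_1}_5+\sn{f_2}_{10}\big),\\
N(w)\triangleq\sn w_{10}+\|w\|_\infty+\ell\sn{\nabla w}_*,\qquad\osc f\triangleq\sup_{|x-x'|\le4\ell}|f(x)-f(x')| .
\end{gather*}
H\"older's inequality holds unchanged for $\sn\cdot_r$. We have $\|f\|_5\le C\sn f_*$, and $\sn f_*\le2\sn f_r$ for $5\le r\le10$. The inequalities of Sobolev and Morrey give, uniformly in $\ell$,
\begin{equation}\label{sob}
\sn f_s\le C(\sn f_r+\ell\sn{\nabla f}_r)\ \text{ if }s\ge r,\ W^{1,r}\subset L^s;\qquad\osc f\le C\ell\sn{\nabla f}_r\ \text{ if }r>3 .
\end{equation}
Since $W^{1,15/8}\subset L^5$, the solution of \eqref{res} therefore satisfies
\begin{equation}\label{resN}
N(w)\le C\sn f_r+C\ell\sn Q_s\qquad(\tfrac{15}8\le r\le10,\ 5\le s\le10).
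\end{equation}

Next comes the $L^p$ coercivity of the Lam\'e operator. We shall require
\begin{equation}\label{pell}
(\lambda+\mu)(p-2)^2<4\mu(p-1).
\end{equation}
This always holds for $p=2$, and it holds for some $p>3$ if $\lambda<7\mu$.

\begin{lemma}\label{lco}
Let $p\ge2$ satisfy \eqref{pell}, and let $\rho\ge0$ with $\int G(\rho)$ small enough. Let $W=(W_1,W_2)$, where $W_i$ and $\varphi_i\triangleq|W|^{p-2}W_i$ belong to $V$. Then
\[
c\|W\|_{3p}^p\le\cD(W)\triangleq\int|W|^{p-2}(|\nabla W|^2+|W|^2)\le C\sum_i\cA(W_i,\varphi_i)+C\int\rho|W|^p .
\]
\end{lemma}
\begin{proof}
The first inequality is Sobolev's for $g=|W|^{p/2}$. For $v,\varphi\in V$, integration by parts gives
\[
\cA(v,\varphi)=\int\big(\mu\nabla v:\nabla\varphi+(\lambda+\mu)\divv v\divv\varphi\big)+\mu\int_{\partial\Omega}(\varphi\cdot\nabla)n\cdot v\,dS .
\]
After completing the squares in $\divv W_i$, the interior integrand of $\sum\cA(W_i,\varphi_i)$ is at least
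\[
|W|^{p-2}\Big[\mu|\nabla W|^2+\Big(\mu(p-2)-\tfrac14(\lambda+\mu)(p-2)^2\Big)\big|\nabla|W|\big|^2\Big]\ge c|W|^{p-2}|\nabla W|^2 .
\]
The trace inequality for $g$ then yields $\sum\cA(W_i,\varphi_i)\ge c\cD-C\|g\|_2^2$. Finally,
\[
\bar\rho\|g\|_2^2\le\int\rho g^2+\|(\bar\rho-\rho)_+\|_2\|g\|_4^2\le\int\rho g^2+C\Big(\int G(\rho)\Big)^{\frac12}\cD .\qedhere
\]
\end{proof}

Now let $(\rho,u,d)$ be a regular solution. Put $R\triangleq(P-\bar P-\frac12|\nabla d|^2)I+(\partial_id\cdot\partial_jd)_{ij}$. Since $Rn$ is normal on $\partial\Omega$, the field $w=u$ solves
\begin{equation}\label{lin}
w(t)\in V,\qquad\int\rho\dot w\cdot\varphi+\cA(w,\varphi)=\int Q:\nabla\varphi\quad\text{for all }\varphi\in V
\end{equation}
with $Q=R$. The \emph{free solution} with datum $h\in C_c^\infty(\Omega)$ is the solution of the uniformly parabolic problem \eqref{lin} with $Q=0$ and $w(0)=h$. It has the regularity of $u$. In addition $\rho w_{tt}-\cL w_t\in L^2L^2$ and $w_t(0)\in V$, so that
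\begin{equation}\label{freereg}
\dot w\in C([0,T];H^1)\cap L^2(0,T;W^{1,6}).
\end{equation}

Extend $n$ smoothly to $\overline\Omega$ and set $B\varphi\triangleq((u\cdot\nabla)n\cdot\varphi)\,n$. If $\varphi\cdot n=0$ on $\partial\Omega$, then $(\dot\varphi+B\varphi)\cdot n=D_t(\varphi\cdot n)=0$ there.

\begin{lemma}\label{lz}
Let $w$ have the regularity of $u$ and solve \eqref{lin} with $Q=R$ or $Q=0$. Then $z\triangleq\dot w+Bw\in L^2(0,T;V)$ satisfies
\begin{equation}\label{zeq}
\int\rho\dot z\cdot\varphi+\cA(z,\varphi)=\Lambda(\varphi)\quad\text{for all }\varphi\in V,
\end{equation}
where $\rho\dot z=(\rho z)_t+\divv(\rho z\otimes u)\in L^2(0,T;V')$ and
\begin{gather*}
|\Lambda(\varphi)|\le C\int H(|\varphi|+|\nabla\varphi|)+C\int\rho\big(|u||z|+(|\dot u|+|u|^2)|w|\big)|\varphi|,\\
H\triangleq(|u|+|\nabla u|)(|w|+|\nabla w|+|Q|)+|\dot Q| .
\end{gather*}
\end{lemma}
\begin{proof}
Let $S=\mathbb A\nabla w-Q$, and let $\varphi\in V$ be smooth and independent of $t$. Differentiate \eqref{lin} in time, and subtract \eqref{lin} tested with $u\cdot\nabla\varphi+B\varphi\in V$. One integration by parts along $u$, which produces no boundary term, gives
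\[
\int\rho\ddot w\cdot\varphi+\int(\dot S+S\divv u):\nabla\varphi=\int S:\big(\nabla\varphi\nabla u+\nabla(B\varphi)\big)+\int\rho\dot w\cdot B\varphi .
\]
Now insert $\ddot w=\dot z-D_t(Bw)$ and $\dot S=\mathbb A(\nabla z-\nabla(Bw)-\nabla w\nabla u)-\dot Q$. The bound follows from $|B|\le C|u|$, $|\nabla B|\le C(|u|+|\nabla u|)$ and $|\dot B|\le C(|\dot u|+|u|^2)$.
\end{proof}

In terms of the effective viscous flux $F\triangleq\nu\divv u-(P-\bar P)$, equation \eqref{a1} reads
\begin{equation}\label{logrho}
\nu D_t\ln\rho=-(P-\bar P)-F .
\end{equation}

\begin{lemma}\label{lF}
Let $\psi\triangleq\cG(\rho u)$. Then $F=\dot\psi+\cG f+(F-u\cdot\nabla\psi)_\Omega$, where
\[
|f|\le C|\nabla u|(|\nabla\psi|+\rho|u|)+|\nabla d||\Delta d| .
\]
\end{lemma}
\begin{proof}
By \eqref{bc}, $\curl\curl u$ is orthogonal to gradients, so \eqref{a2} gives $F-F_\Omega=\cG(\rho\dot u+\Delta d\cdot\nabla d)$. The field $j=\rho u-\nabla\psi$ is also orthogonal to gradients. Hence, for every smooth $\phi$,
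\[
0=\int j_t\cdot\nabla\phi-\int j\cdot\nabla(u\cdot\nabla\phi)=\int(D_tj+j\divv u-j\cdot\nabla u)\cdot\nabla\phi=\int(\rho\dot u+f_0-\nabla\dot\psi)\cdot\nabla\phi,
\]
where $f_0=(\nabla u+\nabla u^T-I\divv u)\nabla\psi-\rho u\cdot\nabla u$. Thus $\dot\psi-(u\cdot\nabla\psi)_\Omega=\cG(\rho\dot u+f_0)$. Take $f=\Delta d\cdot\nabla d-f_0$.
\end{proof}

Finally, we recall the logarithmic inequality of \cite[Lemma 2.7]{CL}, which holds in every smooth bounded domain.

\begin{lemma}\label{lbkm}
If $q>3$ and $v\in W^{2,q}$ satisfies $v\cdot n=0$ and $\curl v\times n=0$ on $\partial\Omega$, then
\[
\|\nabla v\|_\infty\le C(\|\divv v\|_\infty+\|\curl v\|_\infty)\ln(e+\|\nabla^2v\|_q)+C\|\nabla v\|_2+C .
\]
\end{lemma}

\section{\textit{A priori} estimates}\label{s3}

In this section $(\rho,u,d)$ is a regular solution on $[0,T]$ whose data satisfy \eqref{data} and \eqref{small}.

\subsection{Lower-order estimates}\label{s31}

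Here $C$ and $c$ depend only on the parameters listed in Theorem \ref{t1}. In particular, they do not depend on $T$, $M$ or $\delta$. We set $\sigma(t)\triangleq\min\{1,t\}$ and always use the length $\ell\triangleq\sqrt{\sigma(t)}$ in the scaled norms. Define
\begin{align*}
A_1(T)&\triangleq\sup_{0<t\le T}\big(\ell N(u)+\sigma\|\sqrt\rho\dot u\|_2\big),\\
A_2(T)&\triangleq\sup_{0<t\le T}\ell^{-3}\int(\rho-2\hat\rho)_+^{15\gamma}+\sup_{0<t\le\sigma(T)}\ell^{-3}\int(\tfrac12\underline\rho-\rho)_+,
\end{align*}
where the last term is present only in case (C).

\begin{proposition}\label{p1}
There are $\eta,\varepsilon\in(0,1)$ such that, if $\delta\le\varepsilon$ and
\begin{equation}\label{boot}
A_1(T)\le2\eta,\qquad A_2(T)\le2,
\end{equation}
then $A_1(T)\le\eta$, $A_2(T)\le1$, and \eqref{rhob} holds on $\Omega\times[0,T]$.
\end{proposition}

In Lemmas \ref{ldata}--\ref{lrho} we assume \eqref{boot} with $\eta$ and $\delta$ sufficiently small. The constants do not depend on $\eta$. With $\rho^\sharp\triangleq\rho1_{\{\rho>3\hat\rho\}}$, we get from \eqref{boot} that
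\begin{equation}\label{sharp}
\int(\rho^\sharp)^r\le C\ell^3\quad(0<r\le15\gamma),\qquad\|\rho\|_{15\gamma}\le C .
\end{equation}

The size of the data at the length $\ell$ will be recorded by an envelope in the sense of Tao \cite{T}:
\[
\omega(t)\triangleq\min\big\{\delta,\ (E_0M^3\sigma)^{\frac18},\ (E_0^3M/\sigma)^{\frac18}\big\}+\delta\sigma^{\frac18}.
\]
Directly from the definition, $\delta\sigma^{1/8}\le\omega\le2\delta$ and
\begin{equation}\label{env}
\frac{\omega(s)}{\omega(t)}\le\max\Big\{\frac{\sigma(s)}{\sigma(t)},\frac{\sigma(t)}{\sigma(s)}\Big\}^{\frac18},\qquad
\delta\le\int_0^1\omega\,\frac{dt}t\le C\delta\Big(1+\ln_+\frac{(E_0M)^{1/4}}\delta\Big).
\end{equation}
Let $I_t\triangleq[t-\frac12\sigma(t),t]$. On $[t-\frac34\sigma(t),t]$ the functions $\ell$ and $\omega$ are comparable to their values at $t$. We fix $p_0\in(3,\frac{10}3]$, chosen in case (B) so as to satisfy \eqref{pell}.

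\begin{lemma}\label{ldata}
For each $t\in(0,1]$ there are $v\in V$ and $h\in C_c^\infty(\Omega)$, with $h=0$ in case {\rm(A)}, such that
\[
\ell\sn{\sqrt{\rho_0}(u_0-v-h)}_2+\ell^2\sn{\nabla v}_2+\ell\sn{\rho_0^{1/p_0}h}_{p_0}\le C\omega(t).
\]
Also, $\ell\sn{\nabla e^{t\Delta}d_0}_4\le C\omega(t)$.
\end{lemma}
\begin{proof}
We first obtain both bounds with $\delta$ in place of $\omega$. In case (A) the first is the definition of $[u_0]_{1/2}$. Suppose that a function has weak $L^3$ norm at most $\delta$ with respect to some measure. Then its parts above and below the level $\delta/\ell$ have $L^r$ norms at most $C\delta\ell^{3/r-1}$, for $r=2$ and for $r>3$ respectively. In cases (B) and (C), apply this to $u_0$ and $\rho_0\,dx$, take $v=0$, and let $h$ approximate the lower part in $L^{p_0}$. For the director, apply it to $\nabla d_0$, write $\nabla e^{t\Delta}d_0=\nabla e^{t\Delta}\cG\nabla d_0$, and use Lemma \ref{llin}(i), (iv).

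Next let $x=t^{-1/4}E_0^{1/2}$ and $y=t^{1/4}M^{1/2}$. The choices $h=0$ and $v\in\{0,u_0\}$ bound the first expression by $C\min\{x,y\}$. Since $\|\nabla d_0\|_4\le C\|\nabla d_0\|_2^{1/4}\|\Delta d_0\|_2^{3/4}$, the second is at most $C\min\{x,x^{1/4}y^{3/4}\}$. Both minima are at most $\min\{x^{1/4}y^{3/4},x^{3/4}y^{1/4}\}$, and these are the other two entries in the definition of $\omega$.
\end{proof}

\begin{lemma}\label{len}
It holds that
\begin{gather}
\sup_{t\le T}\int\big(\rho|u|^2+|\nabla d|^2+G(\rho)\big)+\int_0^T\big(\cA(u,u)+\|\Delta d+|\nabla d|^2d\|_2^2\big)dt\le CE_0,\label{en}\\
\sup_{t\le T}\|P-\bar P\|_5\le CE_0^{1/14}\le C\delta.\label{pr}
\end{gather}
\end{lemma}
\begin{proof}
Multiply \eqref{a1}, \eqref{a2}, \eqref{a3} by $G'(\rho)$, $u$, $-(\Delta d+|\nabla d|^2d)$, integrate and add. This gives \eqref{en}. Since $|P-\bar P|^2\le CG(\rho)(\rho+\bar\rho)^\gamma$, we get $\|P-\bar P\|_1\le CE_0^{1/2}$. Interpolation with the bound $\|P\|_{15}\le C$ from \eqref{sharp} gives \eqref{pr}.
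\end{proof}

\begin{lemma}\label{ld}
For $0<t\le T$,
\begin{gather}
\ell\big(\sn{\nabla d}_4+\|\nabla d\|_\infty\big)\le C\omega,\qquad\int_{I_t}\big(\ell^2\sn{\nabla^2d}_4^2+\ell^4\sn{D_t\nabla d}_4^2\big)ds\le C\omega(t)^2,\label{dest}\\
\|R\|_2^2+\ell^3\sn R_5^2\le C\omega^2/\ell,\qquad\int_{I_t}\sigma^2\|\dot R\|_2^2\,ds\le C\omega(t)^2\ell(t).\label{Rest}
\end{gather}
\end{lemma}
\begin{proof}
1. Let $\Gamma=|\nabla d|^2d-u\cdot\nabla d$, so that $d_t-\Delta d=\Gamma$. The first quantity in \eqref{dest} is $y=\sigma^{1/8}\|\nabla d\|_4+\sigma^{1/2}\|\nabla d\|_\infty$. We have $\|u\|_{10}+\|\nabla d\|_{10}\le C(\eta+y)\sigma^{-7/20}$. Duhamel's formula, Lemma \ref{llin}(i), and Lemma \ref{ldata} at the time $\sigma(t)/2$ give
\[
y(t)\le C\omega(t)+C\sum_{\beta\in\{\frac18,\frac12\}}\sigma(t)^\beta\int_0^te^{-c(t-s)}(t-s)^{-\frac{13}{20}}\sigma(s)^{-\frac7{20}-\beta}\big[(\eta+y)y\big](s)\,ds .
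\]
As $\frac7{20}+\frac12+\frac18<1$, the integral operator maps $1$ to a bounded function and, by \eqref{env}, maps $\omega$ to a function bounded by $C\omega$. Since $y$ is continuous and $y(0)=0$, we first get $y\le C\delta$. The number $K=\sup y/\omega$ is finite, and it satisfies $K\le C+C(\eta+\delta)K$. Thus $y\le C\omega$.

2. By Step 1, \eqref{boot} and interpolation, for every $\alpha>0$,
\[
\sn{\nabla\Gamma}_4+\ell^{-1}\sn{\nabla^2d}_4\le C\ell^{-1}\sn{\nabla^2d}_4+C\omega\ell^{-3}\le\alpha\sn{\nabla^3d}_4+C(\alpha)\omega\ell^{-3}.
\]
Here we used $\sn{|\nabla u||\nabla d|}_4\le\sn{\nabla u}_*(\sn{\nabla d}_{20}+\sn{\nabla d}_{20/3})$. Let $\chi(s)$ vanish at $t-\frac34\sigma(t)$ and equal $1$ on $I_t$, with $0\le\chi\le1$ and $|\chi'|\le C/\sigma(t)$. Apply Lemma \ref{llin}(ii) to $\chi d$ and absorb the term containing $\alpha$. This gives $\int_{I_t}\sn{(\nabla d_t,\nabla^3d)}_4^2\,ds\le C\omega^2\ell^{-4}$, and \eqref{dest} follows.

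3. The first bound in \eqref{Rest} follows from \eqref{dest}, \eqref{pr} and $\delta^2\le\omega^2/\ell$. Next, $|\dot R|\le CP|\divv u|+C|\nabla d||D_t\nabla d|$. By \eqref{dest}, the second term contributes at most $C\omega^4\ell$. For the first,
\[
\sigma^2\|P\divv u\|_2^2\le\sigma^2\|P\|_{20/3}^2\|\divv u\|_5\|\divv u\|_2\le C\sigma\|\divv u\|_2 .
\]
By \eqref{en}, its integral over $I_t$ is at most $C\sigma E_0^{1/2}\le C\omega^2\ell$.
\end{proof}

The next lemma is the main estimate for the velocity.

\begin{lemma}\label{lmain}
Let $w,z$ be as in Lemma \ref{lz}. Assume either that $p=2$, $Q=R$ and $v\in V$ is independent of $t$, or that we are in case {\rm(B)} and $p=p_0$, $Q=0$, $v=0$. For a small constant $\kappa>0$ put
\[
W=(W_1,W_2)\triangleq(w-v,\kappa\sigma z),\qquad Y\triangleq\int\rho|W|^p,
\]
and let $\cF_0\triangleq\|\nabla v\|_2^2+\|Q\|_2^2+\ell^3\sn Q_5^2$ and $\cF\triangleq\cF_0+\sigma^2\|\dot Q\|_2^2$. Then
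\begin{gather}
Y'+cY\le C\int\rho|w-v|^p+C\cF+C\ell^{-1}\|\nabla v\|_2Y^{\frac12},\label{Y}\\
\ell^3N(w)^p+\sigma\cD(w-v,0)\le CY+C\sigma\cF_0.\label{point}
\end{gather}
\end{lemma}
\begin{proof}
Until $\kappa\le1$ is fixed in Step 3, the constants do not depend on it. Note that $\cF=0$ when $p\ne2$.

1. The field $w$ solves \eqref{res} with $f=w+\sigma\rho Bw-\sigma\rho z$. Since $\sigma|u|\le C$,
\[
|f|\le C|w|+C\sigma\rho^{1/p}|z|+C\rho^\sharp(|w|+\sigma|z|).
\]
Split $f$ accordingly and apply \eqref{resN} with $r=3p$, $p$ and $\frac{15}8$. For the last part, H\"older's inequality involves only powers of $\rho^\sharp$ up to $15$, which \eqref{sharp} controls. We obtain
\begin{equation}\label{ell}
N(w)\le C\big(\sn w_{3p}+\sigma\sn{\rho^{1/p}z}_p+\ell\sn Q_5\big).
\end{equation}

2. Let $\varphi_i=|W|^{p-2}W_i$. These fields belong to $L^2(0,T;V)$; for $p>2$ this follows from \eqref{freereg}. Put $\cD=\cD(W)$, $\cK=\cD+\cF$, $U=|w|+|\nabla w|+|Q|$ and $b=3p/(p+1)$. We have
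\[
|\varphi_i|+|\nabla\varphi_i|\le C|W|^{p-2}(|W|+|\nabla W|),\qquad\|W\|_{3p}^p+\|w\|_{3p}^p+\int U^2|W|^{p-2}\le C\cK .
\]
So H\"older's inequality gives, for any $g\ge0$,
\begin{equation}\label{hol}
\begin{gathered}
\int U(|\varphi_2|+|\nabla\varphi_2|)\le C\cK,\qquad\int g|w||\varphi_2|\le C\|g\|_{3/2}\cK,\\
\int g(|\varphi_2|+|\nabla\varphi_2|)\le C\|g\|_b\cK^{1-\frac1p}.
\end{gathered}
\end{equation}
We test the undifferentiated equation \eqref{lin} with $\varphi_2$. Since $\|\rho u\|_{3/2}\le C$, this yields
\begin{equation}\label{J}
J\triangleq\frac1\sigma\int\rho|W|^{p-2}|W_2|^2=\kappa\Big(\int Q:\nabla\varphi_2-\cA(w,\varphi_2)+\int\rho Bw\cdot\varphi_2\Big)\le C\kappa\cK .
\end{equation}
In particular $\int\rho|W_2|^p\le\sigma J\le C\sigma\cK$, and \eqref{ell} gives $\ell\sn U_*\le C\kappa^{-1}(\cK/\ell)^{1/p}$.

By \eqref{boot}, the set where $\sigma|\nabla u|>\eta$ has measure at most $C\ell^3$. Let $g$ equal $\sigma|\nabla u|$ on this set and $0$ elsewhere. Then $\sigma(|u|+|\nabla u|)\le C\eta+g$, and $\sn g_r\le C\eta$ for $1\le r\le5$. Since $b\le\frac52$ and $\frac3b=1+\frac1p$,
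\[
\|gU\|_b\le C\eta\,\ell^{1+\frac1p}\sn U_*\le C\eta\kappa^{-1}\cK^{\frac1p}.
\]
Also $\kappa\sigma\int\rho|u||z||\varphi_2|\le\sigma\|u\|_\infty J\le C\eta J$ and $\sigma\|\rho(|\dot u|+|u|^2)\|_{3/2}\le C\eta$. The term $\dot Q$ occurs only for $p=2$, and $\sigma\|\dot Q\|_2\le\cK^{1/2}$. Therefore Lemma \ref{lz} and \eqref{hol} give
\begin{equation}\label{Lam}
\kappa\sigma|\Lambda(\varphi_2)|\le C(\eta+\kappa)\cK .
\end{equation}

3. Test \eqref{lin} with $\varphi_1$ and \eqref{zeq} with $\kappa\sigma\varphi_2$, and add:
\[
\frac1pY'+\sum_i\cA(W_i,\varphi_i)=\sigma'J+\kappa\sigma\Lambda(\varphi_2)+\int Q:\nabla\varphi_1-\cA(v,\varphi_1)-\int\rho(u\cdot\nabla v)\cdot\varphi_1 .
\]
The last three terms occur only for $p=2$. Since $\|u\|_\infty\le C/\ell$ and
\[
\|\rho W_1\|_2\le CY^{\frac12}+\|\rho^\sharp\|_3\|W\|_6\le C(Y^{\frac12}+\ell\cD^{\frac12}),
\]
they are bounded by $C\cF^{1/2}\cD^{1/2}+C\ell^{-1}\|\nabla v\|_2Y^{1/2}$. Now use Lemma \ref{lco}, \eqref{J}, \eqref{Lam}, and $Y\le C\int\rho|W_1|^p+CJ$. We find
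\[
Y'+c\cD\le C(\eta+\kappa)\cD+C\int\rho|W_1|^p+C\cF+C\ell^{-1}\|\nabla v\|_2Y^{\frac12}.
\]
Fix $\kappa$ small. For small $\eta$ we obtain \eqref{Y}, because $Y\le\|\rho\|_{3/2}\|W\|_{3p}^p\le C\cD$.

4. At a fixed time, test \eqref{lin} with $|W_1|^{p-2}W_1$ and write $\dot w=z-BW_1-Bv$. Lemma \ref{lco} for the pair $(W_1,0)$ gives
\[
\cD(W_1,0)\le CY/\sigma+C\cF_0^{\frac12}\cD(W_1,0)^{\frac12}.
\]
Hence $\|w\|_{3p}^p+\cD(W_1,0)\le CY/\sigma+C\cF_0$. Together with \eqref{ell}, this proves \eqref{point}.
\end{proof}

\begin{lemma}\label{lfree}
In cases {\rm(B)} and {\rm(C)}, the free solution $w$ with datum $h$ satisfies
\[
N(w(t))\le C\sn{\rho_0^{1/p_0}h}_{p_0}\qquad\text{for }0<t\le\sigma(T).
\]
\end{lemma}
\begin{proof}
In case (B), \eqref{Y} gives $Y(t)\le CY(0)$, and \eqref{point} concludes. In case (C) we repeat the preceding proof with $p=2$, $Q=0$, $v=0$ and an exponential weight.

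1. Fix $t_0\le\sigma(T)$ and put $\ell_0=\sqrt{t_0}$. For $j\in\mathbb Z^3$ and a small constant $\alpha>0$ let
\[
\zeta(x)=\zeta_j(x)=\exp\big(-\alpha\sqrt{1+|x/\ell_0-j|^2}\big),\qquad\text{so that}\quad|\nabla\zeta|\le\alpha\zeta/\ell_0 .
\]
We work on $(0,t_0]$. For $w,\varphi\in V$,
\begin{equation}\label{comm}
\cA(\zeta w,\varphi)-\cA(w,\zeta\varphi)=\int\mathbb A(w\otimes\nabla\zeta):\nabla\varphi-\int\mathbb A\nabla w:(\varphi\otimes\nabla\zeta).
\end{equation}
Thus $\zeta w$ solves \eqref{res} with $\zeta$ times the former $f$ and with two additional sources. By \eqref{resN}, these contribute at most $C\alpha(\sn{\zeta w}_{10}+\ell\sn{\zeta\nabla w}_*)\le C\alpha N(\zeta w)$. For small $\alpha$ we therefore have, in place of \eqref{ell},
\begin{equation}\label{ellz}
N(\zeta w)+\ell\sn{\zeta\nabla w}_*\le C\big(\sn{\zeta w}_6+\sigma\sn{\sqrt\rho\,\zeta z}_2\big).
\end{equation}

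2. Let $W=\zeta(w,\kappa\sigma z)$, $\varphi_i=\zeta W_i$, $Y=\int\rho|W|^2$ and $\cK=\|W\|_{H^1}^2+Y/t_0$. By \eqref{boot}, $|\{\rho<\underline\rho/4\}|\le C\ell^3$. Hence
\begin{equation}\label{thick}
\|W_i\|_2^2\le CY+Ct_0\|W_i\|_6^2 .
\end{equation}
Consequently the $L^2$ norms of $W/\ell_0$, $\zeta U$, $\kappa\sigma\zeta\nabla z$ and $\zeta^{-1}(|\varphi_i|+|\nabla\varphi_i|)$ are at most $C\cK^{1/2}$. So \eqref{hol} holds with $p=b=2$, with $\|\zeta g\|_2$ in place of $\|g\|_b$. Using \eqref{ellz} to bound $\sn{\zeta U}_*$, we obtain \eqref{J} and \eqref{Lam} as before.

Two new errors appear in Step 3. The commutators \eqref{comm} are at most $C\alpha\cK$, and $|\int\rho(u\cdot\nabla\ln\zeta)|W|^2|\le CY/(\ell\ell_0)$. Thus
\[
Y'+c\|W\|_{H^1}^2\le C(\eta+\kappa+\alpha)\cK+CY/(\ell\ell_0).
\]
For small $\kappa,\alpha,\eta$ this gives $Y'\le C(tt_0)^{-1/2}Y$, so $Y(t_0)\le CY(0)$. In Step 4, at $t=t_0$, the commutator is at most $C\alpha(\|W_1\|_{H^1}^2+Y/t_0)$ by \eqref{thick}. Hence $\|W_1\|_{H^1}^2\le CY/t_0$, and the left side of \eqref{ellz} at $t_0$ is at most $Ca_j$, where $a_j\triangleq\sn{\zeta_jh}_2$.

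3. Let $K_j$ be the cube with center $\ell_0j$ and side $\ell_0$. There $\zeta_j\ge c$, so at time $t_0$
\[
\|w1_{K_j}\|_\infty+\ell_0\sn{1_{K_j}\nabla w}_5\le Ca_j .
\]
Since $p_0\le5$, summation gives $N(w)^{p_0}\le C\sum a_j^{p_0}$. As $\int\zeta_j^2\le C\ell_0^3$ and $\sum\zeta_j^2\le C$, H\"older's inequality gives $\sum a_j^{p_0}\le C\sn h_{p_0}^{p_0}$. It remains to use $\rho_0\ge\underline\rho$.
\end{proof}

\begin{lemma}\label{lu}
On $(0,T]$ we have $\ell N(u)\le C\omega$ and $\sigma\|\sqrt\rho\dot u\|_2\le C\delta$. In case {\rm(A)}, also $\sigma\sn{\nabla u}_2\le C\omega$.
\end{lemma}
\begin{proof}
1. Fix $t\le\sigma(T)$, and take $v,h$ from Lemma \ref{ldata}. Let $w^h$ be the free solution with datum $h$. By Lemma \ref{lfree}, $\ell N(w^h)\le C\omega$ at time $t$. Apply Lemma \ref{lmain} with $p=2$ to $w=u-w^h$. Summing \eqref{Rest} over the intervals $I_{2^{-i}t}$ and using \eqref{env}, we get
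\[
\int_0^t\cF\,ds\le t\|\nabla v\|_2^2+C\omega(t)^2\ell(t)\sum_{i\ge0}2^{-i/4}\le C\omega(t)^2\ell(t).
\]
Since $\int_0^t\ell^{-1}ds=2\sqrt t$, \eqref{Y} gives
\[
\sup_{[0,t]}Y\le C\Big(Y(0)+\int_0^t\cF\,ds+t\|\nabla v\|_2^2\Big)\le C\omega(t)^2\ell(t).
\]
Now \eqref{point} yields $\ell N(w)+\sigma\sn{\nabla w}_2\le C\omega$ at time $t$.

2. Next take $w=u$ and $v=0$ on all of $[0,T]$. Then $Y'+cY\le CE_0+C\cF$, and the integral of $\cF$ over any interval of length at most one is at most $C\delta^2$. Hence $Y\le C\delta^2$. This gives $\sigma\|\sqrt\rho\dot u\|_2\le C\delta+C\sigma\|u\|_\infty\|\sqrt\rho u\|_2\le C\delta$. For $t\ge1$, \eqref{point} gives $N(u)+\|\nabla u\|_2\le C\delta\le C\omega$.
\end{proof}

We can now estimate the density.

\begin{lemma}\label{lrho}
We have $A_2(T)\le1$, and \eqref{rhob} holds on $\Omega\times[0,T]$.
\end{lemma}
\begin{proof}
Let $X(s)=X(y,s)$ be the trajectory of $u$ starting at $y\in\overline\Omega$. The map $X(\cdot,s)$ carries the measure $\mathfrak m=\rho_0\,dy$ to $\rho(s)\,dx$. Put $\Psi(t_1,t_2)=\int_{t_1}^{t_2}F(X(s),s)\,ds$.

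1. We claim that, on every trajectory,
\begin{equation}\label{dyad}
|\Psi(t_1,t_2)|\le C\omega(t)\qquad\text{if }[t_1,t_2]\subset I_t .
\end{equation}
Lemma \ref{lu}, \eqref{sharp} and \eqref{pr} give
\begin{equation}\label{Fb}
\sn{\rho u}_{10}+\sn{\nabla\psi}_{10}\le C\omega/\ell,\qquad\sn F_*+\sn{u\cdot\nabla\psi}_{10}\le C\omega/\sigma .
\end{equation}
So the field $f$ of Lemma \ref{lF} splits as $f_1+f_2+f_3$, with $\sn{f_1}_{10/3}+\sn{f_2}_5\le C\omega^2\ell^{-3}$ and $\sn{f_3}_4\le C\omega\ell^{-1}\sn{\nabla^2d}_4$. All these exponents exceed $3$. By \eqref{sob} and Lemma \ref{llin}(iv),
\begin{equation}\label{osc}
\osc\psi\le C\omega,\qquad\osc\cG f\le C\omega^2/\sigma+C\omega\sn{\nabla^2d}_4 .
\end{equation}
Let $O=\{x\in\Omega:|x-X(t)|<\ell(t)\}$. Then $|O|\ge c\ell^3$, and $|X(s)-X(t)|\le C\delta\ell(t)\le\ell(t)$ for $s\in I_t$. Subtracting from the identity of Lemma \ref{lF} its mean over $O$, we get
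\[
F(X(s),s)=\frac d{ds}\big[\psi(X(s),s)-\psi_O\big]+\big[\cG f(X(s),s)-(\cG f)_O\big]+(F-u\cdot\nabla\psi)_O .
\]
Integrate in $s$. Then \eqref{Fb}, \eqref{osc} and \eqref{dest} give \eqref{dyad}.

2. Fix $t\le T$. Cover $(0,\sigma(t)]$ by the intervals $I_{2^{-i}\sigma(t)}$, and cover $[1,t]$ by intervals of length $\frac12$ if $t>1$. From \eqref{dyad} and \eqref{env},
\begin{equation}\label{Psi}
|\Psi(t_1,t)|\le K+C\delta(t-t_1)\qquad\text{for all }t_1\in[0,t],
\end{equation}
with $K=C\int_0^1\omega\,ds/s$. We argue as in Zlotnik's lemma \cite{Zl}. Let $t_1$ be the last time in $[0,t]$ at which $\rho(X(t_1),t_1)\le\frac32\hat\rho$. After that time $P-\bar P\ge c\ge C\delta$ along the trajectory. So \eqref{logrho} and \eqref{Psi} imply
\begin{equation}\label{up}
\rho(X(t),t)\le\tfrac32\hat\rho\,e^{K/\nu}.
\end{equation}
By \eqref{env}, $K\le C\delta\ln(e/\delta)+C\delta\ln(1+E_0M)$. This proves \eqref{rhob} for small $\delta$. In case (C), we have $P\le\bar P$ wherever $\rho\le\underline\rho$. So the same argument shows that \eqref{Psi} implies
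\begin{equation}\label{low}
\rho(X(t),t)\ge\underline\rho\,e^{-(K+C\delta)/\nu}\qquad\text{if }t\le1 .
\end{equation}

3. For most particles $K$ can be taken much smaller. Split $F$ according to the definition of $\sn\cdot_*$ on $\{\rho\le3\hat\rho\}$, and keep it whole on $\{\rho>3\hat\rho\}$. By \eqref{Fb} and \eqref{sharp}, this gives $F=F^{(5)}+F^{(10)}+F^{(1)}$ with
\[
\|F^{(r)}(s)\|_{L^r(\rho\,dx)}\le C\delta s^{-1+\frac3{2r}},\qquad0<s\le\sigma(T).
\]
By Minkowski's inequality, $\int_0^\tau|F^{(r)}(X(s),s)|\,ds$ has norm at most $C\delta\tau^{3/(2r)}$ in $L^r(\mathfrak m)$. Chebyshev's inequality then shows that the decreasing sets
\[
Z_j\triangleq\Big\{y:\int_0^{2^{-j}\sigma(t)}|F(X(y,s),s)|\,ds>\delta\Big\},\qquad j\ge0,
\]
satisfy $\mathfrak m(Z_j)\le C2^{-3j/2}\ell(t)^3$. For $y\notin Z_j$ we need \eqref{dyad} on only $j$ dyadic intervals. Hence \eqref{Psi}, \eqref{up} and \eqref{low} hold with $K=C\delta(j+1)$.

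Let $\Theta(\rho)$ be either integrand in the definition of $A_2$, and let $j_0$ be the integer part of $c/\delta$, with $c$ small. Then $\Theta(\rho(X(t),t))=0$ for $y\notin Z_{j_0}$. For $y\in Z_j\setminus Z_{j+1}$ we have $\Theta(\rho)/\rho\le Ce^{C\delta j}$ at $(X(t),t)$. Therefore
\[
\ell^{-3}\int\Theta(\rho)=\ell^{-3}\int_\Omega\frac{\Theta(\rho)}\rho(X(y,t),t)\,d\mathfrak m(y)\le C\sum_{j\ge j_0}e^{C\delta j}2^{-3j/2}\le C2^{-j_0}.
\]
The right side is at most $\frac12$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Fix $\eta$ as small as the lemmas require. Lemma \ref{lu} gives $A_1(T)\le C\delta\le\eta$ if $\varepsilon$ is small. Lemma \ref{lrho} gives the other assertions.
\end{proof}

For a regular solution, $A_1(T)$ and $A_2(T)$ are continuous and tend to zero as $T\to0$. So for $\delta\le\varepsilon$ the assumption \eqref{boot}, and with it every estimate above, holds as long as the solution is regular.

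\subsection{Higher-order estimates}\label{s32}

Let $\delta\le\varepsilon$. The constants may now also depend on $T$, $q$, and upper bounds for $M$ and $\|\rho_0\|_{W^{1,q}}$. In cases (A) and (B) they remain independent of $\min\rho_0$. By Lemmas \ref{ld}, \ref{lu}, \ref{lrho} and \eqref{env}, the function $\beta\triangleq1+\|u\|_\infty^2+\|\nabla d\|_\infty^2$ satisfies
\begin{equation}\label{beta}
\sup_{t\le T}\big(\|\rho\|_\infty+t\beta\big)+\int_0^T\beta\,dt\le C .
\end{equation}
As in \cite{SWZ}, we remove the pressure by writing $u=u^*+\nabla\phi$, where $\nu\Delta\phi=P-P_\Omega$ and $\partial_n\phi=0$. Both parts satisfy the slip conditions, and $\cL u^*=\Xi\triangleq\rho\dot u+\Delta d\cdot\nabla d$. Hence, for $2\le r\le6$,
\begin{equation}\label{split}
\|u^*\|_{W^{2,r}}\le C(1+\|\Xi\|_r+\|u\|_{H^1}),\qquad\|\nabla\phi\|_{W^{1,6}}\le C,\qquad\|\nabla\phi\|_{W^{2,r}}\le C\|\nabla\rho\|_r .
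\end{equation}

\begin{lemma}\label{lh1}
It holds that
\[
\sup_{t\le T}\big(\|(u,\nabla d)\|_{H^1}^2+t\|\sqrt\rho\dot u\|_2^2\big)+\int_0^T\big(\|(\sqrt\rho\dot u,\nabla d_t,\nabla^3d)\|_2^2+t\|\dot u\|_{H^1}^2\big)dt\le C .
\]
\end{lemma}
\begin{proof}
1. Let $y=1+\|u\|_{H^1}^2+\|\Delta d\|_2^2$. Since $|\nabla d|^2\le|\Delta d|$, we have $\|R\|_2\le C(1+\|\Delta d\|_2)$. From \eqref{split} and $\|u^*\|_{W^{1,4}}^2\le C\|u^*\|_\infty\|u^*\|_{H^2}$ we get
\begin{equation}\label{w14}
\|u\|_{W^{1,4}}^2+\|\dot R\|_2\le C\beta^{\frac12}\|(\sqrt\rho\dot u,\nabla d_t)\|_2+C\beta y^{\frac12}.
\end{equation}
Let $e=\frac12\mathbb A\nabla u:\nabla u-R:\nabla u$ and $S=\mathbb A\nabla u-R$. Then $S:\nabla\dot u=\dot e+\dot R:\nabla u+S:(\nabla u\nabla u)$. Testing \eqref{lin} for $u$ with $z=\dot u+Bu$ therefore gives
\[
\frac d{dt}\int e+\frac12\|\sqrt\rho\dot u\|_2^2\le C\beta y+Cy^{\frac12}\big(\|u\|_{W^{1,4}}^2+\|\dot R\|_2\big)\le\frac14\|(\sqrt\rho\dot u,\nabla d_t)\|_2^2+C\beta y .
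\]
With $\Gamma$ as in Lemma \ref{ld}, we also have
\[
\frac d{dt}\|\Delta d\|_2^2+\|\nabla d_t\|_2^2+\|\nabla\Delta d\|_2^2=\|\nabla\Gamma\|_2^2\le C\beta y .
\]
By Lemma \ref{lco} and \eqref{en}, $\int e+K(1+\|\Delta d\|_2^2)$ is comparable to $y$ for a large constant $K$. Gronwall's inequality and \eqref{beta} give the unweighted bounds.

2. For $w=u$, Lemma \ref{lz}, \eqref{w14} and Step 1 give $\|\Lambda\|_{V'}^2\le C\beta(\|(\sqrt\rho\dot u,\nabla d_t)\|_2^2+\beta)$. So $\int_0^Tt\|\Lambda\|_{V'}^2dt\le C$ by \eqref{beta}. Testing \eqref{zeq} with $tz$ and using Lemma \ref{lco}, we find
\[
\frac d{dt}\big(t\|\sqrt\rho z\|_2^2\big)+ct\|z\|_{H^1}^2\le C\|\sqrt\rho z\|_2^2+Ct\|\Lambda\|_{V'}^2 .
\]
Integrate, and use $\|Bu\|_2\le C$ and $\|Bu\|_{H^1}^2\le C\beta$.
\end{proof}

\begin{lemma}\label{lh2}
All the norms in \eqref{class} are bounded by a constant $C(\tau)$, and $u$ is bounded in $L^s(0,T;W^{2,q})$ for some $s>1$.
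\end{lemma}
\begin{proof}
1. With $\vartheta=\frac32-\frac3q<1$,
\[
\|\Xi\|_q\le Ct^{-\vartheta/2}\|\sqrt\rho\dot u\|_2^{1-\vartheta}\big(\sqrt t\,\|\dot u\|_{H^1}\big)^\vartheta+C\|\nabla d\|_{H^2}^{3/2}.
\]
So $\Xi$ is bounded in $L^s(0,T;L^q)$ for some $s>1$. By \eqref{a1}, \eqref{split}, and Lemma \ref{lbkm} applied to $\nabla\phi$,
\begin{equation}\label{grad}
\begin{aligned}
\frac d{dt}\|\nabla\rho\|_q&\le C(1+\|\nabla u\|_\infty)\|\nabla\rho\|_q+C(1+\|\Xi\|_q),\\
\|\nabla u\|_\infty&\le C\|\Xi\|_q+C\ln(e+\|\nabla\rho\|_q).
\end{aligned}
\end{equation}
Gronwall's inequality for $\ln(e+\|\nabla\rho\|_q)$ gives $\|\nabla\rho\|_q\le C$. The bounds on $u$ now follow from \eqref{split}. Those on $u_t=\dot u-u\cdot\nabla u$ follow from $\|u\cdot\nabla u\|_2\le C\beta^{1/2}$ and $\|u\cdot\nabla u\|_{H^1}\le C\beta^{1/2}\|u\|_{H^2}$.

2. On $(\tau/2,T)$, the bounds obtained so far control $\Gamma$ in $L^\infty H^1\cap L^2H^2$ and $\Gamma_t$ in $L^2L^2$. Parabolic regularity bounds $d_t$ in $L^\infty(\tau,T;H^1)\cap L^2(\tau,T;H^2)$. The equation $\Delta d=d_t-\Gamma$ gives the remaining bounds.
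\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

\begin{proof}[Proof of Theorem \ref{t1}]
1. Suppose first that the data are as in Lemma \ref{lloc}, and that the regular solution has a finite maximal time $T^*$. Lemma \ref{lh2} bounds $\|(u,\nabla d)\|_{H^2}$ on $[T^*/2,T^*)$. It also bounds $\int_0^{T^*}\|\nabla u\|_\infty dt$, hence $\|1/\rho\|_\infty$. Since $\Xi\in L^2(T^*/2,T^*;L^6)$, \eqref{grad} with $q=6$ bounds $\|\nabla\rho\|_6$. Lemma \ref{lloc} then extends the solution beyond $T^*$, a contradiction. So the solution is global.

2. For general data set
\[
\rho_0^k=e^{\Delta/k}\rho_0,\qquad u_0^k=e^{\cL/k}u_0,\qquad d_0^k=e^{\Delta/k}d_0/|e^{\Delta/k}d_0| .
\]
For large $k$ these data are as in Lemma \ref{lloc}, and they converge to $(\rho_0,u_0,d_0)$ in $W^{1,q}\times H^1\times H^2$. The mean and the upper and lower bounds of the density are preserved. Moreover, \eqref{small} holds for large $k$ with $C\delta$ in place of $\delta$. For the weak $L^3$ norms this follows from the convergence of $(\rho_0^k,u_0^k,\nabla d_0^k)$ in $L^\infty\times L^3\times L^3$. For $[\,\cdot\,]_{1/2}$, take $v=u_0^k$ when $r\le\delta^2/(1+M)$. For larger $r$, use the almost minimizing fields of $u_0$, which form a bounded set in $V$.

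After decreasing $\varepsilon$, Step 1 gives global solutions $(\rho^k,u^k,d^k)$ which obey the estimates of Section \ref{s3} uniformly in $k$. By the Aubin--Lions lemma, a subsequence satisfies $\rho^k\to\rho$ uniformly on $\overline\Omega\times[0,T]$, $(u^k,\nabla d^k)\to(u,\nabla d)$ in $L^2(0,T;H^1)$, and $(\rho^ku^k,d^k)\to(\rho u,d)$ in $C([0,T];L^2)$, for every $T$. The limit solves \eqref{a1}--\eqref{bc} and satisfies \eqref{class} and \eqref{rhob}. Here the continuity of $\rho$ in $W^{1,q}$ follows from \eqref{a1}, because $u\in L^1(0,T;W^{2,q})$.

3. Let $(\tilde\rho,\tilde u,\tilde d)$ be another solution in the class \eqref{class} with the same data. Put $(\varrho,v,e)=(\rho-\tilde\rho,u-\tilde u,d-\tilde d)$ and $g=\tilde u_t+\tilde u\cdot\nabla\tilde u$. Then
\[
\varrho_t+\divv(\varrho u)=-\divv(\tilde\rho v),\qquad\rho\dot v-\cL v=-\varrho g-\rho v\cdot\nabla\tilde u-\divv(R-\tilde R),\qquad e_t-\Delta e=\Gamma-\tilde\Gamma .
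\]
The function $b=1+\|(\nabla u,\nabla\tilde u)\|_\infty+\|(u,\nabla d,\nabla\tilde d)\|_\infty^2+t\|g\|_3^2$ is integrable on $(0,T)$. We have
\[
\|\divv(\tilde\rho v)\|_2\le C\|v\|_{H^1},\quad\|R-\tilde R\|_2^2\le C\|\varrho\|_2^2+Cb\|e\|_{H^1}^2,\quad\|\Gamma-\tilde\Gamma\|_2^2\le Cb\|e\|_{H^1}^2+C\|v\|_{H^1}^2 .
\]
Test the three equations with $\varrho/t$, $v$ and $e-\Delta e$. In the first, the derivative of $1/t$ produces the good term $\|\varrho\|_2^2/t^2$. With $Z=\|\varrho\|_2^2/t+\|e\|_{H^1}^2$ and Lemma \ref{lco}, we obtain
\[
Z'\le CbZ+C\|v\|_{H^1}^2,\qquad\frac d{dt}\|\sqrt\rho v\|_2^2+c\|v\|_{H^1}^2\le Cb\big(\|\sqrt\rho v\|_2^2+Z\big).
\]
Since $\varrho_t\in L^\infty L^2$, we have $\|\varrho\|_2\le Ct$ and $Z(0+)=0$. Also $\rho v=\rho u-\tilde\rho\tilde u-\varrho\tilde u\to0$ in $L^{6/5}$ as $t\to0$, so $\|\sqrt\rho v\|_2\to0$. Add a small multiple of the first inequality to the second. Gronwall's inequality gives $(\varrho,v,e)=0$.
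\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The choices $v=0$ and $v=u_0$ give $[u_0]_{1/2}\le(2E_0M)^{1/4}$, and interpolation gives $\|\nabla d_0\|_3\le C(E_0M)^{1/4}$. So \eqref{small} holds in case (A) with $\delta=C\varepsilon_1^{1/14}$. For small $\varepsilon_1$, Theorem \ref{t1} applies and gives $\rho\le\frac74\hat\rho\,2^{C\delta}\le2\hat\rho$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t2}]
1. Fix $x_0\in\Omega$ and $\chi\in C_c^\infty(\{|x|<1\})$ with $\chi=1$ for $|x|\le\frac12$. For small $r\le\theta^{12}$ put $r_j=2^{-j}r$ and
\[
u_0=\nabla\Phi,\qquad\Phi(x)=\theta\sum_{j=0}^m\chi\Big(\frac{x-x_0}{r_j}\Big).
\]
The summands $u_{(j)}$ of $u_0$ have disjoint supports, with $\|u_{(j)}\|_2^2=c_1\theta^2r_j$ and $\|\nabla u_{(j)}\|_2^2=c_2\theta^2/r_j$. This gives the bounds on $E_0$ and $M$, and $E_0^{1/14}\le C\theta$. For $s>0$ and $v=\sum_{r_j\ge s}u_{(j)}$,
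\[
\|u_0-v\|_2+s\|\nabla v\|_2\le C\theta\min\{s^{\frac12},\ r^{\frac12},\ sr_m^{-\frac12}\}.
\]
Hence $[u_0]_{1/2}\le C\theta$. Integrating the square against $s^{-2}ds$ gives $\|u_0\|_{H^{1/2}}^2\le C\theta^2m$ by real interpolation. So for small $\theta$ the solution is global and regular, and Subsection \ref{s31} applies in case (A) with $\hat\rho=\bar\rho$ and $\delta=C\theta$. The director stays constant. By \eqref{env},
\begin{equation}\label{om2}
\int_0^1\omega^2\,\frac{dt}t\le C\theta^2m .
\end{equation}

2. For any function $g$ and any $s\ge1$ we have $\|g\|_\infty\le\osc g+C\sn g_s$. By Lemma \ref{lu} and \eqref{Fb}, the field $f$ of Lemma \ref{lF} satisfies $\sn f_{5/3}\le C\omega^2\ell^{-3}$. The Sobolev--Poincar\'e inequality gives $\sn{\cG f}_{15/4}\le C\ell\sn f_{5/3}$. With \eqref{osc} and \eqref{pr} we deduce
\begin{equation}\label{rem}
\|\cG f\|_\infty+|(F-u\cdot\nabla\psi)_\Omega|\le C\omega^2/\sigma+C\theta .
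\end{equation}
At $t=r^2$ we have $\ell=r$, and \eqref{en}, \eqref{sharp} give
\[
\sn\psi_6\le C\ell\sn{\rho u}_2\le Cr^{-\frac12}E_0^{\frac12}+C\ell\|u\|_\infty\le C\theta .
\]
So $\|\psi(\cdot,r^2)\|_\infty\le C\theta$. On the other hand, $\psi(x_0,0)=\bar\rho(\Phi(x_0)-\Phi_\Omega)\ge\bar\rho\theta m-C\theta$.

3. Since $E_0M\le C2^m$, the bound \eqref{rhob} is uniform in $r$. Thus $r^2\sup P\le\theta$ for small $r$. Integrate \eqref{logrho} over $(0,r^2)$ along the trajectory starting at $x_0$. Lemma \ref{lF}, \eqref{om2} and \eqref{rem} give
\[
\nu\ln\frac{\rho(X(r^2),r^2)}{\bar\rho}\ge\psi(x_0,0)-\psi(X(r^2),r^2)-C\theta-C\theta^2m\ge\bar\rho\theta m-C\theta-C\theta^2m .
\]
The right side is at least $\frac12\bar\rho\theta m$ if $\theta\le\theta_0$ and $m\ge m_0$.
\end{proof}

\end{document}
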